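\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{settingP}{Setting (P)}
\newtheorem*{settingK}{Setting (K)}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
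\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sB}{\mathscr{B}}

\title[Degree growth of correspondences and oscillating degrees]{Degree growth of correspondences and oscillating degrees of Cremona transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu proved that the degree sequences of a dominant rational or meromorphic self-map exceed their exponential rates by at most a polynomial factor.
In codimensions $1$ and $d-1$, we extend this bound, with the optimal exponent $2(d-1)$, to arbitrary compositions of finitely many dominant correspondences on a projective or compact K\"ahler $d$-fold.
We then show that the polynomial factor need not have a growth exponent, even for a single birational map.
For all $d\geq88$ and $2\leq i\leq d-2$, we construct a Cremona transformation $f$ of $\bbP^d$ for which
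\[
\bigl(\log\deg_i(f^n)-n\log\lambda_i(f)\bigr)/\log n
\]
has no limit.
The construction answers all three parts of Hu's question on polynomial dynamical degrees in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Once the exponential rate of a degree sequence is known, two questions remain: how large the residual factor can be, and how regularly it grows.
We study them in the following settings.

\begin{settingP}
The space $X$ is a normal projective variety of dimension $d\geq2$ over an algebraically closed field $\bk$ of any characteristic, and $\omega\in\mathsf N^1(X)_\bR$ is nef and big.
\end{settingP}

\begin{settingK}
The space $X$ is a connected compact K\"ahler manifold of dimension $d\geq2$, and $\omega$ is a K\"ahler class.
\end{settingK}

A \emph{dominant correspondence} is a nonzero effective $d$-cycle $F$ on $X\times X$ whose components dominate both factors.
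Such cycles are composed over general points, with multiplicities; see \cite{DS08,Truong20}.
Their degrees are
\[
\deg_i(F)\coloneqq\bigl(F\cdot\pr_0^*\omega^{d-i}\cdot\pr_1^*\omega^i\bigr),\qquad 0\leq i\leq d.
\]
We identify a dominant rational or meromorphic self-map $f$ with its graph, and write $\lambda_i(f)=\lim_n\deg_i(f^n)^{1/n}$ for its dynamical degrees.
Extending his work with Jiang on endomorphisms \cite{HJ26}, Hu \cite[Theorem~1.1]{Hu26} proved that
\begin{equation}\label{eq:Hu}
C^{-1}\lambda_i(f)^n\leq\deg_i(f^n)\leq Cn^{2i(d-i)}\lambda_i(f)^n,\qquad n\geq1.
\end{equation}
He obtains the smaller exponent $2(i-r)(s-i)$ when $i$ lies in a maximal interval $[r,s]$ on which $\log\lambda_j(f)$ is affine in $j$.
In particular,
\begin{equation}\label{eq:Hu-log}
\log\deg_i(f^n)=n\log\lambda_i(f)+O(\log n).
\end{equation}

Our first main theorem allows the map to be multivalued and to change at every step.
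For a finite nonempty set $\cS$ of dominant correspondences, put
\[
\deg_i(\cS^n)\coloneqq\max_{F_1,\ldots,F_n\in\cS}\deg_i(F_n\circ\cdots\circ F_1).
\]

\begin{theorem}\label{thm:correspondences}
In Setting~\textnormal{(P)} or~\textnormal{(K)}, let $\cS$ be a finite nonempty set of dominant correspondences, and let $i\in\{1,d-1\}$.
Then $\lambda_i(\cS)\coloneqq\lim_n\deg_i(\cS^n)^{1/n}$ exists, and there is a constant $C>1$ such that
\[
C^{-1}\lambda_i(\cS)^n\leq\deg_i(\cS^n)\leq Cn^{2(d-1)}\lambda_i(\cS)^n,\qquad n\geq1.
\]
\end{theorem}

For $d\leq3$ this covers every intermediate codimension.
The exponent cannot be lowered, since automorphisms of powers of elliptic curves attain it \cite{HJ26}.

\begin{remark}
Theorem~\ref{thm:correspondences} applies to the iterates of one correspondence \cite{DS08,Truong20} and to finitely generated semigroups of rational maps \cite{Urech18,Mello17}, with no hypothesis on their dynamical degrees.
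The proof of \eqref{eq:Hu} uses invariance under time shifts and log-concavity of the dynamical degrees.
The first is lost for general words, and the second fails for correspondences \cite{Truong20}.
For finite sets of matrices, the analogous polynomial bound is well known; see \cite{BW92,Bell05}.
\end{remark}

We turn to the regularity of the residual factor for a single map.
Let $\overline\mu_i(f)$ and $\underline\mu_i(f)$ be the upper and lower limits of
\[
\frac{\log\deg_i(f^n)-n\log\lambda_i(f)}{\log n}.
\]
Hu \cite[Question~5.10]{Hu26} asks whether they have a common value $\mu_i(f)$, whether in that case $\deg_i(f^n)\asymp n^{\mu_i(f)}\lambda_i(f)^n$, and whether $\mu_i(f)$ is an integer.
For $i=1$, the integrality problem goes back to Silverman \cite[Conjecture~2]{Silverman14}.
The answers are affirmative for endomorphisms \cite{FFO21}, birational surface maps \cite{DF01}, and monomial maps \cite{FW12,Lin12}.
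They are also affirmative whenever $\lambda_i(f)^2>\lambda_{i-1}(f)\lambda_{i+1}(f)$, because then $\deg_i(f^n)\asymp\lambda_i(f)^n$ by \cite[Theorem~1.5]{Hu26}.

Our second main theorem shows that the error term in \eqref{eq:Hu-log} cannot in general be refined to $\mu\log n+o(\log n)$ for any real number $\mu$.

\begin{theorem}\label{thm:oscillation}
Let $\bk$ be an algebraically closed field, let $d\geq88$, and let $2\leq i\leq d-2$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item There is a birational self-map $f$ of $\bbP^d_\bk$ with
\[
\underline\mu_i(f)<\overline\mu_i(f).
\]
\item There are a birational self-map $f$ of $\bbP^d_\bk$ and a number $0<\alpha<1$ with
\[
\deg_i(f^n)\asymp n^\alpha(\log n)^{\alpha-1}\lambda_i(f)^n.
\]
\end{enumerate}
For $i=2$, it suffices that $d\geq44$ in \textnormal{(1)} and $d\geq6$ in \textnormal{(2)}.
\end{theorem}

Part~(1) disproves existence of the exponent.
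Part~(2) shows that two-sided growth and integrality can fail even when it exists.
Taking $\bk=\mathbf C$ covers Setting~(K) as well.

Both examples come from a construction that encodes the signs of a linear recurrence sequence in a degree sequence.
Call an integer sequence $(b_k)_{k\geq0}$ \emph{admissible of order $s$} if $b_0=0$, if $b_k>k$ or $b_k\leq-k$ for each $k\geq1$, and if
\begin{equation}\label{eq:admissible}
\ell(M^ke)=k,\qquad \ell'(M^ke)=b_k,\qquad k\geq0,
\end{equation}
for some $M\in\GL_s(\bZ)$, some $e\in\bZ^s$, and some linear forms $\ell,\ell'\colon\bZ^s\to\bZ$.

\begin{theorem}\label{thm:formula}
Let $(b_k)$ be admissible of order $s$, and set $\sigma_k\coloneqq\max\{k,b_k\}$.
Over any algebraically closed field, there are a birational self-map $f$ of $\bbP^{s+4}$, real numbers $\Lambda>\theta>2$, a constant $C>1$, and an integer $k_0\geq1$ such that, with
\[
\psi_k(n)\coloneqq\theta^k\min\Bigl\{\frac1{\sigma_k},\frac n{\Lambda^k}\Bigr\},
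\]
one has
\begin{equation}\label{eq:formula}
C^{-1}\max_{k_0\leq k\leq n/2}\psi_k(n)\leq\frac{\deg_2(f^n)}{(\Lambda\theta)^n}\leq C\sum_{k\geq1}\psi_k(n),\qquad n\geq2k_0.
\end{equation}
Moreover, $\lambda_1(f)\leq\Lambda$ and $\lambda_2(f)=\Lambda\theta$.
\end{theorem}

Our results do not settle Silverman's integrality conjecture for $i=1$, and we do not know Theorem~\ref{thm:correspondences} in the other codimensions; see Question~\ref{question:remaining}.

\begin{remark}
We describe the arguments and their sources.
Theorem~\ref{thm:correspondences} is proved by induction on the dimension.
We construct a limit nef class that behaves like the base of an invariant fibration, and show that passing from the fiber to the whole space costs a factor $n^2$.
The tool is the Ptolemy inequality, introduced into this subject in \cite{HJ26,Hu26}.
The induction is modeled on block triangularization of matrix semigroups and on the dynamical filtrations of \cite{DLOZ22}.

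The maps in Theorem~\ref{thm:formula} contract divisors into a toric boundary, where their orbits follow a linear recurrence.
Such orbits lead to renewal equations for the first degree, as in \cite{BDJ20}.
We degenerate the orbit equations and compare the normalized \emph{second} degree with the expected maximum of about $n$ independent random variables.
For each large $k$, these are of size $\theta^k/\sigma_k$ on an event of probability comparable to $\sigma_k\Lambda^{-k}$.
Oscillation appears when $b_k$ is negative only on a sparse set.
We obtain such sequences from Diophantine approximation, following the idea of Ouaknine--Worrell \cite{OW14}.
For irregular growth in the different setting of matrix semigroups, see \cite{PJ15,VM22}.
\end{remark}

In \S\ref{sec:packages} we prove an abstract form of Theorem~\ref{thm:correspondences}, which we apply to correspondences in \S\ref{sec:realizations}.
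The rest of the paper is independent of these two sections: Theorem~\ref{thm:formula} is proved in \S\ref{sec:cremona}, and Theorem~\ref{thm:oscillation} in \S\ref{sec:oscillation}.

\section{Ptolemy packages and an abstract polynomial bound}\label{sec:packages}

We use a variant of the Hodge--Lorentz packages of \cite{HJ26,Hu26} that allows infinite dimension and is stable under limits.

\subsection{Ptolemy packages}

\begin{definition}
A \emph{Ptolemy package} of degree $d\geq1$ is a triple $(V,\cN,Q)$, where $V$ is a real vector space spanned by a convex cone $\cN\ni0$, and $Q$ is a symmetric $d$-linear form on $V$ that is nonnegative on $\cN^d$.
If $d\geq2$, we require that every form $\sB=Q(-,-,C_3,\ldots,C_d)$ with $C_3,\ldots,C_d\in\cN$ satisfy
\begin{equation}\label{eq:ptolemy}
\sqrt{\sB(v_1,v_2)\sB(v_3,v_4)}\leq\sqrt{\sB(v_1,v_4)\sB(v_2,v_3)}+\sqrt{\sB(v_1,v_3)\sB(v_2,v_4)}
\end{equation}
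for all $v_1,\ldots,v_4\in\cN$.
\end{definition}

Nef classes on a normal projective variety or a compact K\"ahler manifold satisfy \eqref{eq:ptolemy}, by \cite[Proposition~2.2 and Lemma~2.3]{Hu26}.
We write $Q$ as a product.
For $A\in\cN$ and $r<d$, fixing $r$ arguments equal to $A$ gives a package $A^r\cdot Q$ of degree $d-r$.

Write $B\preceq B'$ if $(B'-B)C_2\cdots C_d\geq0$ for all $C_2,\ldots,C_d\in\cN$.
Call $A\in\cN$ \emph{big} if $A^d>0$, and then set
\[
\delta(A,B)\coloneqq A^{d-1}B/A^d.
\]
The following is a form of the reverse Khovanskii--Teissier inequality; cf.~\cite{Xiao15,Dang20}.

\begin{lemma}\label{lemma:siu}
If $A$ is big and $B\in\cN$, then $B\preceq4^{d-1}\delta(A,B)A$.
\end{lemma}

\begin{proof}
Let $C_1,\ldots,C_{d-1}\in\cN$.
By continuity, we may replace each $C_j$ by $C_j+\epsilon A$.
The ratios
\[
r_k\coloneqq\frac{BC_1\cdots C_kA^{d-1-k}}{AC_1\cdots C_kA^{d-1-k}},\qquad0\leq k\leq d-1,
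\]
then have positive denominators.
Apply \eqref{eq:ptolemy} to $(B,C_{k+1},A,A)$, with fixed factor $C_1\cdots C_kA^{d-2-k}$.
This gives $r_{k+1}\leq4r_k$, and $r_0=\delta(A,B)$.
\end{proof}

A \emph{similarity} is a linear map $g\colon V\to V$ with $g\cN\subseteq\cN$ that multiplies $Q$ by a constant $c(g)>0$.
It satisfies $\delta(gA,gB)=\delta(A,B)$.
A \emph{positive operator} is a nonempty finite sum $P$ of similarities.
We regard the decomposition as part of the data, write $g\in P$ for its terms, and decompose products by expanding them.
If $A,B$ are big and $C\in\cN$, then Lemma~\ref{lemma:siu}, applied to each pair $(gB,gC)$, gives
\begin{equation}\label{eq:submult}
\delta(A,PC)\leq4^{d-1}\delta(A,PB)\,\delta(B,C).
\end{equation}

\subsection{Two consequences of the Ptolemy inequality}

The first lemma is a numerical substitute for the fact that the general fibers of a fibration all have the same class.

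\begin{lemma}\label{lemma:proportional}
Let $H$ be big, let $1\leq r<d$, and let $A\in\cN$ satisfy $A^rH^{d-r}>0=A^{r+1}H^{d-r-1}$.
If $A'\in\cN$ and $A'\preceq cA$ for some $c\geq0$, then $(A')^r\cdot Q$ is a nonnegative multiple of $A^r\cdot Q$.
\end{lemma}

\begin{proof}
By continuity, we may replace $A'$ by $A'+\epsilon A$.
The forms $Q_m\coloneqq(A')^mA^{r-m}\cdot Q$ are then positive on $(H+\cN)^{d-r}$.
By Lemma~\ref{lemma:siu}, a product of $d$ elements of $\cN$ vanishes if $r+1$ of its factors belong to $\{A,A'\}$.

Let $m<r$ and $C,C',C_2,\ldots,C_{d-r}\in H+\cN$.
The form $\sB$ with fixed factor $(A')^mA^{r-m-1}C_2\cdots C_{d-r}$ has $\sB(A,A')=0$.
Two applications of \eqref{eq:ptolemy} give
\[
\sB(A',C)\sB(A,C')=\sB(A',C')\sB(A,C).
\]
Thus $Q_{m+1}/Q_m$ does not depend on its first argument, and by symmetry it is constant.
Since $H+\cN$ spans $V$, the forms $Q_0,\ldots,Q_r$ are proportional.
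\end{proof}

The second lemma will be iterated, so it matters that the first term on its right-hand side has coefficient exactly one.

\begin{lemma}\label{lemma:one-step}
In a package of degree $e\geq2$, let $A,B,H,H'\in\cN$ satisfy $AH^{e-1}>0$ and $K^{-1}H\preceq H'\preceq KH$, where $K\geq1$.
Then
\[
\sqrt{\frac{BH^{e-1}}{AH^{e-1}}}\leq\sqrt{\frac{B(H')^{e-1}}{A(H')^{e-1}}}+eK^{2e}\sqrt{\frac{H^e}{AH^{e-1}}\cdot\frac{ABH^{e-2}}{AH^{e-1}}}.
\]
\end{lemma}

\begin{proof}
For $0\leq l\leq e-2$, let $\sB$ have fixed factor $H^{e-2-l}(H')^l$.
Applied to $(B,H,A,H')$, inequality \eqref{eq:ptolemy} reads
\[
\sqrt{\frac{\sB(B,H)}{\sB(A,H)}}-\sqrt{\frac{\sB(B,H')}{\sB(A,H')}}\leq\sqrt{\frac{\sB(H,H')\sB(A,B)}{\sB(A,H)\sB(A,H')}}.
\]
Replacing every $H'$ by $H$ on the right costs at most $K^{2e}$.
The left-hand sides telescope when summed over $l$.
\end{proof}

\subsection{An abstract bound for finite sets of operators}

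\begin{theorem}\label{thm:abstract}
Let $\cS$ be a finite nonempty set of positive operators on a Ptolemy package of degree $d$, and let $H$ be big.
Put $a_n\coloneqq\max\delta(H,P_1\cdots P_nH)$, the maximum being over $P_1,\ldots,P_n\in\cS$.
Then $\rho\coloneqq\lim_na_n^{1/n}$ exists and is positive, and for some $C>0$,
\[
4^{1-d}\rho^n\leq a_n\leq C(n+1)^{2(d-1)}\rho^n,\qquad n\geq0.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:submult}, the sequence $4^{d-1}a_n$ is submultiplicative.
This gives the limit and the lower bound.
For any term $g$ of an element of $\cS$, Lemma~\ref{lemma:siu} gives $c(g)^n\leq(4^{d-1}a_n)^d$, so $\rho>0$.
Rescale the operators so that $\rho=1$.
We prove the upper bound by induction on $d$.
Write $\cS^n$ for the set of products of length $n$; constants $C$ below are independent of $n$ and of the product.

\smallskip\noindent\emph{Step 1: a limit class with bounded orbit.}
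For $0<z<1$, let $\cK_z$ be the convex hull of the classes $z^nPH$ with $n\geq0$ and $P\in\cS^n$.
The function $\delta(H,-)$ is bounded on $\cK_z$, so $B\mapsto B^d$ is bounded there by Lemma~\ref{lemma:siu}.
Choose $\Omega_z\in\cK_z$ at which this function is at least half its supremum.
Then $\Omega_z$ is big, and for $B\in\cK_z$,
\[
\Omega_z^{d-1}B\leq(\Omega_z+B)^d\leq2^{d+1}\Omega_z^d.
\]
Since $z^nP\cK_z\subseteq\cK_z$, we get $\delta(\Omega_z,P\Omega_z)\leq2^{d+1}z^{-n}$ for $P\in\cS^n$.

Fix a nonprincipal ultrafilter on the positive integers.
Consider the cone of sequences $(B_k)$ in $\cN$ with $\delta(H,B_k)$ bounded.
By Lemma~\ref{lemma:siu}, the termwise product of $d$ such sequences is bounded.
Its limit along the ultrafilter defines a Ptolemy package on the span of this cone.
The new package contains the old one as the constant sequences, and the similarities extend to it by \eqref{eq:submult}.
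We work in the new package from now on.

Choose $z_k\to1$, and put $A\coloneqq\bigl(\Omega_{z_k}/\delta(H,\Omega_{z_k})\bigr)_k$.
For a term $g$ of any $P\in\cS^n$, let $\beta(g)$ be the limit of $\delta(\Omega_{z_k},g\Omega_{z_k})$ along the ultrafilter.
Then
\begin{equation}\label{eq:base}
\delta(H,A)=1,\qquad gA\preceq4^{d-1}\beta(g)A,\qquad\sum_{g\in P}\beta(g)\leq2^{d+1}.
\end{equation}

\smallskip\noindent\emph{Step 2: the fiber package.}
Let $r\geq1$ be maximal with $A^rH^{d-r}>0$.
If $r=d$, then \eqref{eq:submult} and \eqref{eq:base} give
\[
\delta(H,PH)\leq4^{d-1}\delta(H,PA)\delta(A,H)\leq C,
\]
and we are done.
This includes the case $d=1$.

Otherwise, let $j\coloneqq d-r$ and $Q'\coloneqq A^r\cdot Q$, and write $\delta'$ for the ratio attached to $Q'$.
For $g$ as above, Lemma~\ref{lemma:proportional} gives $(gA)^r\cdot Q=\chi Q'$ with $\chi\geq0$.
Hence
\[
\chi\,Q'(gC_1,\ldots,gC_j)=c(g)\,Q'(C_1,\ldots,C_j).
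\]
Since $Q'\neq0$, we have $\chi>0$, and $g$ is a similarity of $Q'$.
As $A\preceq4^{d-1}H$, we have $\delta'(H,B)\leq C\delta(H,B)$ on $\cN$.
The growth rate of $\cS$ for $Q'$ is therefore at most one, and induction yields
\begin{equation}\label{eq:fiber}
\sum_{g\in P}\delta'(H,gH)\leq C(n+1)^{2j-2},\qquad P\in\cS^n.
\end{equation}

\smallskip\noindent\emph{Step 3: from the fiber to the whole package.}
Let $g=g_1\cdots g_n$ be a term of $P=P_1\cdots P_n$.
Put
\[
H_m\coloneqq g_1\cdots g_mH,\qquad A_m\coloneqq g_1\cdots g_mA,\qquad q_m\coloneqq\frac{A^{r-1}H_m^{j+1}}{A^rH_m^j}.
\]
There are finitely many choices for each $g_m$.
So Lemma~\ref{lemma:siu} gives $K^{-1}H_m\preceq H_{m+1}\preceq KH_m$ with a fixed $K$.
Apply Lemma~\ref{lemma:one-step} to each pair $(H_m,H_{m+1})$ in the package $A^{r-1}\cdot Q$, with $B=H_n$.
Summing over $m$, we obtain
\begin{equation}\label{eq:telescope}
\sqrt{\frac{A^{r-1}H^jH_n}{A^rH^j}}\leq C\sum_{m=0}^n\sqrt{q_m\,\delta'(H_m,H_n)}.
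\end{equation}

The class $A_m$ is big in the package $H_m^j\cdot Q$, which has degree $r$.
In that package, Lemma~\ref{lemma:siu} and invariance under $g_1\cdots g_m$ give
\[
H_m\preceq4^{r-1}q_0A_m.
\]
Multiplying by $A^{r-1}$ and using \eqref{eq:base}, we find $q_m\leq C\beta(g_1\cdots g_m)$.
The same comparison for $m=0$, used $r-1$ times, gives $H^{d-1}H_n\leq CA^{r-1}H^jH_n$.
Thus \eqref{eq:telescope} and the Cauchy--Schwarz inequality imply
\[
\delta(H,gH)\leq C(n+1)\sum_{m=0}^n\beta(g_1\cdots g_m)\,\delta'(H,g_{m+1}\cdots g_nH).
\]
Sum over $g_1\in P_1,\ldots,g_n\in P_n$.
For each $m$, the sum on the right factors into one of the form \eqref{eq:base} and one of the form \eqref{eq:fiber}.
Hence $\delta(H,PH)\leq C(n+1)^{2j}$, and $j\leq d-1$.
\end{proof}

\section{Realizations for correspondences}\label{sec:realizations}

A correspondence acts as the sum of its branches, and each branch acts as a similarity.

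\begin{proposition}\label{prop:realization}
In either setting, let $\cS$ be a finite set of dominant correspondences.
There are a Ptolemy package of degree $d$, a big class $H$, and positive operators $P_F$ for $F\in\cS$, such that
\[
\deg_1(F_n\circ\cdots\circ F_1)=H^{d-1}\cdot P_{F_1}\cdots P_{F_n}H.
\]
\end{proposition}

\begin{proof}[Proof in Setting~\textnormal{(P)}]
Let $\overline K$ be an algebraic closure of $K=\bk(X)$.
Let $V$ be the direct limit of the spaces $\mathsf N^1(Y)_\bR$, where $Y$ runs over the normal projective models of finite extensions $L\subseteq\overline K$ of $K$.
Let $\cN$ be the union of the nef cones, and let $Q$ be the intersection form on $Y$ divided by $[L:K]$.
By the projection formula, this defines a Ptolemy package.
Each $g\in\operatorname{Aut}(\overline K/\bk)$ acts on it by transport of structure.
It multiplies $Q$ by $[L:K]/[L:g^{-1}K]$, for any $L$ containing $K$ and $g^{-1}K$.

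A point $x\in X(\overline K)$ above the generic point gives a class $H_x\in\cN$, the pullback of $\omega$, and $gH_x=H_{gx}$.
Let $x_0$ be the point given by $K\subseteq\overline K$, and put $H\coloneqq H_{x_0}$.
For any dominant correspondence $F$,
\[
\deg_1(F)=\sum_{x\in F(x_0)}H^{d-1}H_x,
\]
where points are counted with multiplicity.
Indeed, a component with function field $L$ contributes $[L:K]$ equal terms.
For each $x\in F(x_0)$, choose an automorphism $g_x$ with $g_xx_0=x$, and set $P_F\coloneqq\sum_xg_x$.
Since $F(gx)=gF(x)$, the zero-cycle $(F_n\circ\cdots\circ F_1)(x_0)$ is the sum of the points $gx_0$ with $g\in P_{F_1}\cdots P_{F_n}$.
\end{proof}

\begin{proof}[Proof in Setting~\textnormal{(K)}]
Call a point regular if, over a neighborhood of it, every component of every $F\in\cS$ is a disjoint union of graphs of local biholomorphisms.
Let $X^\circ$ consist of the regular points whose iterated images under $\cS$ are all regular.
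It is forward invariant.
Its complement lies in a countable union of proper analytic subsets, so $X^\circ$ is nonempty and path connected.

For $x\in X^\circ$, let $V_x$ have as a basis the finite sequences of successive local branches of elements of $\cS$ starting at $x$.
Branches are labeled by their correspondence and repeated according to multiplicity.
Let $\cN_x$ be the cone generated by this basis, and let $H$ be the empty sequence.
Each basis element defines a germ $(X,x)\to X$.
Finitely many such germs, together with the identity, parametrize a germ of an irreducible compact $d$-dimensional analytic subset of a power of $X$.
On a K\"ahler resolution of this subset, intersect the coordinate pullbacks of $\omega$ and divide by the degree of the first projection.
The result is unchanged when more germs are included, and makes $V_x$ a Ptolemy package.

Let $\phi$ be a branch at $x$.
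Prefixing $\phi$ defines a map $V_{\phi(x)}\to V_x$.
It multiplies the form by the ratio of the degrees of the two projections of the component containing $\phi$.
Analytic continuation along a path in $X^\circ$ gives an isomorphism $V_x\to V_{\phi(x)}$ that preserves the form, the basis, and the labels.
The composite $g_\phi\colon V_x\to V_x$ is a similarity.
Set $P_F\coloneqq\sum g_\phi$, summed over the branches of $F$ at $x$.
Then $P_{F_1}\cdots P_{F_n}H$ is the sum of all basis elements labeled $(F_1,\ldots,F_n)$, that is, of all branches of $F_n\circ\cdots\circ F_1$.
The formula follows as in the projective case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correspondences}]
For $i=1$, combine Proposition~\ref{prop:realization} with Theorem~\ref{thm:abstract}.
Transposition reverses compositions and exchanges $\deg_1$ with $\deg_{d-1}$, which gives the case $i=d-1$.
\end{proof}

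\section{Cremona transformations attached to recurrence sequences}\label{sec:cremona}

Fix an admissible sequence and data as in \eqref{eq:admissible}.
Put $d\coloneqq s+4$, $X\coloneqq(\bbP^1)^d$, and $H\coloneqq\mathscr O(1,\ldots,1)$.
A change of birational model or polarization changes degree sequences by bounded factors \cite{Dang20}, so we may prove Theorem~\ref{thm:formula} on $(X,H)$.

\subsection{The maps}

Write $|\cdot|$ for the supremum norm and the associated operator norms.
Choose $R\geq6$ with
\[
|M^k|,\ |M^ke|,\ |\ell M^k|,\ |\ell'M^k|,\ |b_k|\leq R^k,\qquad k\geq1.
\]
Fix an integer $N\geq R^3$, and let $\theta>N$ be the positive root of $\theta^2=N\theta+1$.
Fix also $a\in\bk\setminus\{0,-1\}$ and a large integer $D$, to be specified below.

We use coordinates $x=(t,t',z,y,y')$ on $X$, where $z=(z^{(1)},\ldots,z^{(s)})$.
Let $z\mapsto z^M$ be the monomial automorphism that acts on valuation vectors by $M$, and let $w\mapsto w^e$ be the cocharacter defined by $e$.
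Set
\[
p\coloneqq z^\ell,\qquad q\coloneqq z^{\ell'},\qquad w\coloneqq1+\frac{a\,t^D}{t^D+p^D+q^D},
\]
and define
\begin{equation}\label{eq:map}
f(t,t',z,y,y')\coloneqq\bigl(t^Nt',\ t,\ (zw^e)^M,\ (y+w)^Ny',\ y\bigr).
\end{equation}
Since $\ell(e)=\ell'(e)=0$, the characters $p$ and $q$ take the same values at $z$ and $zw^e$.
From $f(x)$ one therefore recovers successively $t,t',zw^e,w,z,y,y'$.
Thus $f$ is birational.

A subscript $j$ denotes pullback by $f^j$, and we put $t_{-1}=t'$, $y_{-1}=y'$.
Then
\begin{equation}\label{eq:iterates}
\begin{gathered}
t_{j+1}=t_j^Nt_{j-1},\qquad y_{j+1}=(y_j+w_j)^Ny_{j-1},\qquad z_j=z^{M^j}\prod_{l<j}w_l^{M^{j-l}e},\\
p_j=z^{\ell M^j}\prod_{l<j}w_l^{\,j-l},\qquad q_j=z^{\ell'M^j}\prod_{l<j}w_l^{\,b_{j-l}}.
\end{gathered}
\end{equation}
On a sufficiently high normal model of $X$, consider the nef classes $H_n\coloneqq(f^n)^*H$ and $L_n\coloneqq w_n^*\mathscr O_{\bbP^1}(1)$.
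Set
\[
I_n\coloneqq L_n\cdot H_n\cdot H^{d-2}.
\]
As functions of $(x,w)$, the coordinates in \eqref{eq:map} do not involve $D$.
Hence $C_0(H_n+L_n)-H_{n+1}$ is effective for some integer $C_0\geq1$ independent of $D$ and $n$.
Since $L_n^2=0$,
\begin{equation}\label{eq:recursions}
\begin{aligned}
\deg_1(f^{n+1})&\leq C_0\bigl(\deg_1(f^n)+L_n\cdot H^{d-1}\bigr),\\
\deg_2(f^{n+1})&\leq C_0^2\bigl(\deg_2(f^n)+2I_n\bigr).
\end{aligned}
\end{equation}
We fix $D>\max\{\theta,C_0^2\}$.
From now on, $C$ and $c$ denote positive constants depending only on the data chosen so far.
As $w$ is a fixed rational function, $CH_n-L_n$ is effective, and so
\begin{equation}\label{eq:I-lower}
I_n\leq C\deg_2(f^n).
\end{equation}
It remains to estimate $I_n$.

\subsection{Degeneration of the orbit equations}

Fix $n\geq1$.
Let $\bbT\coloneqq\Gm^d\times\Gm^n$, with coordinates $x$ and $w_0,\ldots,w_{n-1}$, now regarded as independent.
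Let $\pi$ be the projection to the first factor.
By \eqref{eq:iterates}, $t_j,p_j,q_j$ are three distinct characters of $\bbT$ for each $0\leq j\leq n$.
Put $G_j\coloneqq t_j^D+p_j^D+q_j^D$.
For $a'\neq-1$ and $\eta\neq1$, let $\cZ(a',\eta)\subseteq\bbT$ be the scheme defined by
\begin{equation}\label{eq:system}
(w_j-1)G_j=a't_j^D\quad(0\leq j<n),\qquad G_n=\eta\,t_n^D.
\end{equation}
The Newton polytopes of these equations do not depend on $(a',\eta)$.

Let $\Sigma\subseteq X$ be an intersection of $d-2$ general members of $|H|$.
By a \emph{place} $v$ of a curve we mean the order of vanishing at a point of the smooth complete model of one of its components.
Sums over places are weighted by the multiplicities of the components.
A place of a curve in $\bbT$ has a valuation vector
\[
u_v=(\xi,W)\coloneqq\bigl(v(x),v(w_0),\ldots,v(w_{n-1})\bigr)\in\bR^d\times\bR^n.
\]

The next lemma is a special case of the principle that proper tropical intersections compute algebraic ones \cite{OP13}.
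We include a proof.

\begin{lemma}\label{lemma:degeneration}
The scheme $\cZ(a',\eta)$ has pure dimension $d-1$.
Let $\Phi\colon\bR^{d+n}\to\bR$ be linear on each cone of some complete rational fan.
Then the sum
\[
\langle\Phi\rangle\coloneqq\sum_v\Phi(u_v)
\]
over the places of $\cZ(a',\eta)\cap\pi^{-1}\Sigma$ is independent of $a'$, $\eta$, and the general surface $\Sigma$.
\end{lemma}

\begin{proof}
The tropical hypersurface of a Laurent polynomial is the set of weight vectors for which at least two of its monomials have minimal weight.
It depends only on the Newton polytope.
Let $\cP$ be the intersection of the tropical hypersurfaces of \eqref{eq:system}; we may compute it with $a'=\eta=0$.
Thus $\cP$ is the union, over the sets
\begin{equation}\label{eq:J}
J=\{l_0<l_1<\cdots<l_r=n\}\subseteq\{0,\ldots,n\},
\end{equation}
of the loci where $W_j=0$ for $j\notin J$ and $(\xi,W)$ lies in the tropical hypersurface of $G_j$ for $j\in J$.
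On such a locus, the condition at $l_0$ confines $\xi$ to finitely many hyperplanes.
For $k=l_i-l_{i-1}$, the variable $w_{l_{i-1}}$ occurs in $G_{l_i}$ with the distinct exponents $0,Dk,Db_k$.
So the condition at $l_i$ leaves finitely many values for $W_{l_{i-1}}$, once the earlier coordinates are given.
Hence $\dim\cP\leq d-1$.

Choose a smooth projective toric compactification $\overline\bbT$ mapping to $X$, whose fan refines the normal fans of the Newton polytopes and a fan on which $\Phi$ is linear.
The equations \eqref{eq:system} extend to sections of $n+1$ line bundles that do not depend on $(a',\eta)$.
On the orbit attached to a cone $\tau$, these sections are given by the initial forms at a relative interior point $u$ of $\tau$.
The tropical hypersurfaces of the initial forms intersect in the star of $\cP$ at $u$.
A subvariety of a torus has the same dimension as its tropicalization \cite{BG84}.
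Therefore the initial forms vanish simultaneously on a set of dimension at most $d-1$ in $\bbT$, and of dimension at most $d-1-\dim\tau$ in the orbit.

Every component of the zero locus of the sections has dimension at least $d-1$.
So the sections meet properly, and no component lies in the boundary.
The closure of the cycle of $\cZ(a',\eta)$ thus represents the product of the first Chern classes of the line bundles.
Finally, $\langle\Phi\rangle$ is the intersection number of this cycle with $\pi^*H^{d-2}$ and with the toric divisor whose coefficients are the values of $\Phi$ on the primitive ray generators.
\end{proof}

For $(\xi,W)\in\bR^{d+n}$, let $T_j\in\bR$ and $Z_j\in\bR^s$ be the weights of $t_j$ and $z_j$.
Let $-Y_0$ and $-Y_{-1}$ be the weights of $y$ and $y'$, and define
\begin{equation}\label{eq:Y}
Y_{j+1}\coloneqq N\max\{Y_j,-W_j\}+Y_{j-1}.
\end{equation}
Writing $h_+=\max\{h,0\}$, put
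\[
\Phi_n\coloneqq(-T_n)_++(-T_{n-1})_++\sum_{\nu=1}^s\bigl(-Z_n^{(\nu)}\bigr)_++(Y_n)_++(Y_{n-1})_+.
\]

\begin{lemma}\label{lemma:poles}
One has $I_n=\langle\Phi_n\rangle$ and $L_n\cdot H^{d-1}\leq d\,\langle|\xi|\rangle$.
\end{lemma}

\begin{proof}
Take $a'=a$.
The first $n$ equations in \eqref{eq:system} force $G_0,\ldots,G_{n-1}$ to be units.
They therefore define the graph of $(w_0,\ldots,w_{n-1})$ over a dense open subset of $X$.
For general $\eta$, the last equation cuts out a general fiber of $w_n$.
Thus $I_n$ is the total number of poles of the coordinates of $f^n$ on $\Gamma\coloneqq\cZ(a,\eta)\cap\pi^{-1}\Sigma$.
Likewise, $L_n\cdot H^{d-1}$ is the total number of poles of the coordinates of $x$, which proves the inequality.

There are no poles at places with $u_v=0$.
It suffices to show that $-v(y_j)=Y_j$ at the finitely many other places.
The scheme $\cZ(a,\eta)$ is invariant under $(y,y')\mapsto(\gamma y,\gamma'y')$.
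We may replace $\Sigma$ and $\Gamma$ by their translates under a general such map, which leaves the vectors $u_v$ unchanged.
The valuations of the $y_j$ are then given by the Gauss extension of $v$ to polynomials in $\gamma,\gamma'$.
By \eqref{eq:iterates}, $y_j$ has no constant term in $\gamma,\gamma'$, while $w_j$ does not involve them.
Hence $v(y_j+w_j)=\min\{v(y_j),v(w_j)\}$, which gives \eqref{eq:Y}.
\end{proof}

We now compute on $\cZ(0,0)$.
Its cycle is the sum, over the sets $J$ in \eqref{eq:J}, of the cycles
\[
\cZ_J\coloneqq\{w_j=1\text{ for }j\notin J,\quad G_j=0\text{ for }j\in J\}.
\]
Let $V_l\subseteq\Gm^d$ be the hypersurface obtained from $G_l=0$ by setting every $w_j$ equal to $1$.
Then $\cZ_J$ is finite and flat over $V_{l_0}$.
Indeed, for $1\leq i\leq r$, the equation $G_{l_i}=0$ is a trinomial in $w_{l_{i-1}}$ with unit coefficients and exponents
\begin{equation}\label{eq:exponents}
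0,\quad Dk_i,\quad Db_{k_i},\qquad\text{where }k_i\coloneqq l_i-l_{i-1}.
\end{equation}

Fix $l_0$ and a place $v$ of $V_{l_0}\cap\Sigma$.
Extend $v$ to an algebraic closure of the function field of its component.
A \emph{history} over $v$ consists of a set $J$ with minimum $l_0$ and a solution of these $r$ trinomial equations in that field, counted with multiplicity.
We call the choice of $w_{l_{i-1}}$ its $i$-th \emph{step}, and $k_i$ the \emph{length} of the step.
Each history has a valuation vector $(\xi,W)$.
Since $\Phi$ is positively homogeneous, the ramification formula for finite extensions of function fields gives
\begin{equation}\label{eq:histories}
\langle\Phi\rangle=\sum_{l_0=0}^n\ \sum_{v\text{ of }V_{l_0}\cap\Sigma}\ \sum_{\text{histories over }v}\Phi(\xi,W).
\end{equation}
The hypersurface $V_l$ has degree $O(\theta^l)$, so
\begin{equation}\label{eq:initial-mass}
\sum_{v\text{ of }V_l\cap\Sigma}|v(x)|\leq C\theta^l.
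\end{equation}

\subsection{Newton polygon estimates}

Consider a step of length $k$, and order the roots of its trinomial by increasing valuation, breaking ties arbitrarily.
Call the first $D\sigma_k$ roots \emph{principal}.
If $b_k>k$, these are all the roots.
If $b_k<0$, there are $D|b_k|$ others.
The \emph{type} of a step records its length and whether its root is principal.
Put $m\coloneqq\sigma_k$ for a principal step and $m\coloneqq|b_k|$ otherwise.
A step of a given type can then be chosen in exactly $Dm$ ways, and
\begin{equation}\label{eq:m}
\sigma_k\leq m\leq R^k.
\end{equation}
For a history whose steps have data $(k_i,m_i)$, set
\[
A_i\coloneqq\frac{\theta^{k_i}}{m_i},\qquad U_i\coloneqq1+\theta\sum_{j=1}^i2^{j-i}R^{k_j}.
\]
Since $\theta>R^3$, we have $A_i\geq R^{2k_i}$.

\begin{lemma}\label{lemma:newton}
The following estimates hold uniformly in $n$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
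\item Every history satisfies $\Phi_n(\xi,W)\leq C\theta^n|\xi|\max\{1,A_1,\ldots,A_r\}$.
\item Suppose that $l_0=0$, that $v(t')<0$, and that the other coordinates of $\xi$ vanish.
For every $U\geq1$ there is $k_0$ with the following property.
If the $i$-th step of a history is principal, $k_i\geq k_0$, and $U_{i-1}\leq U$, then $\Phi_n(\xi,W)\geq c\,\theta^nA_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The recurrence for $t_j$ gives $|T_j|\leq\theta^{j+1}|\xi|$.
Put
\[
B_l\coloneqq R^l|\xi|+\sum_{j<l}R^{l-j}|W_j|.
\]
Consider the $i$-th step, and abbreviate $l=l_{i-1}$, $k=k_i$, $m=m_i$.
By \eqref{eq:iterates}, the valuations of the three terms of $G_{l+k}$, divided by $D$, have the form
\begin{equation}\label{eq:three-terms}
T_{l+k},\qquad\kappa+kW_l,\qquad\kappa'+b_kW_l,\qquad\text{with }|\kappa|,|\kappa'|\leq R^kB_l.
\end{equation}
Their minimum is attained at least twice.
We claim that
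\begin{equation}\label{eq:W-bounds}
|W_l|\leq|T_{l+k}|+2R^kB_l,\qquad -W_l\leq\frac{|T_{l+k}|}m+2R^kB_l.
\end{equation}
The first bound holds because the slopes $0,k,b_k$ are distinct integers.
The term of largest slope $\sigma_k$ is at least as large as one of the other two, which gives the second bound for a principal root.
A nonprincipal root belongs to the edge of the Newton polygon adjacent to the smallest exponent $Db_k$, since that edge has length at least $D|b_k|$.
In that case the third term in \eqref{eq:three-terms} equals one of the others, and the second bound follows again.

Now $B_{l+k}=R^k(B_l+|W_l|)\leq3R^{2k}B_l+R^k\theta^{l+k+1}|\xi|$.
As $3(R^2/\theta)^k\leq1/2$ and $B_{l_0}\leq\theta^{l_0}|\xi|$, induction gives
\begin{equation}\label{eq:background}
\theta^{-l_i}B_{l_i}\leq U_i|\xi|,\qquad0\leq i\leq r.
\end{equation}

(i) Let $A^*\coloneqq\max\{1,A_1,\ldots,A_r\}$ and $k^*\coloneqq\max\{0,k_1,\ldots,k_r\}$.
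Then $U_i\leq CR^{k^*}$ and $R^{2k^*}\leq A^*$.
By \eqref{eq:W-bounds} and \eqref{eq:background},
\[
-W_j\leq C\theta^j|\xi|A^*\quad(0\leq j<n),\qquad|Z_n|\leq B_n\leq C\theta^n|\xi|A^*.
\]
Since $\theta^2=N\theta+1$, the recurrence \eqref{eq:Y} preserves a bound of the form $Y_j\leq C\theta^j|\xi|A^*$.
This proves (i).

(ii) Here $|\xi|\geq1$, and by homogeneity we may assume $|\xi|=1$.
Then $T_j\leq-c\theta^j$ for $j\geq1$, and $|\kappa|,|\kappa'|\leq UR^k\theta^l$.
Let $W^*$ be the value of $W_l$ at which the term of slope $\sigma_k$ in \eqref{eq:three-terms} equals $T_{l+k}$.
For $k$ large in terms of $U$,
\[
-W^*\geq\frac{c\theta^{l+k}-UR^k\theta^l}{\sigma_k}\geq\frac c2\theta^lA_i>2UR^k\theta^l,
\]
where we used $A_i\geq R^{2k}$.
The remaining term has smaller slope, so it is strictly larger at $W^*$.
The last edge of the Newton polygon therefore joins the exponents $0$ and $D\sigma_k$, and every principal root has valuation $W^*$.
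Finally, $Y_0=Y_{-1}=0$.
So all $Y_j$ are nonnegative, $Y_{l+1}\geq-W^*$, and $Y_{j+1}\geq NY_j+Y_{j-1}$.
Hence $\Phi_n\geq Y_n\geq c\,\theta^{n-l}(-W^*)$, which proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formula}}

Define $\Lambda$ by
\[
\sum_{\text{types}}Dm\Lambda^{-k}=1.
\]
By \eqref{eq:m}, the series converges for $\Lambda>R$ and decreases to zero.
It exceeds $1$ at $\Lambda=D$.
So the solution satisfies $\Lambda>D>\theta$.

Draw an infinite sequence of independent types, each with probabilities $Dm\Lambda^{-k}$.
This makes $k_i$, $A_i$, and $U_i$ random variables.
Given a finite list of types of total length $n-l_0$, the number of histories over $v$ with these types is
\begin{equation}\label{eq:count}
\prod_iDm_i=\Lambda^{n-l_0}\,\mathbf P(\text{the random sequence begins with this list}).
\end{equation}
Different lists of the same total length define disjoint events.

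\smallskip\noindent\emph{The upper bound.}
Put $\Psi(n)\coloneqq\sum_{k\geq1}\psi_k(n)$.
This function is positive and nondecreasing, and $\Psi(n)=O(n)$.
By the union bound and \eqref{eq:m},
\[
\mathbf E\max_{i\leq n}A_i\leq\sum_{\text{types}}\frac{\theta^k}m\min\{1,nDm\Lambda^{-k}\}\leq2D\,\Psi(n).
\]
A history has at most $n$ steps.
Lemmas~\ref{lemma:poles} and~\ref{lemma:newton}(i), together with \eqref{eq:histories}, \eqref{eq:initial-mass}, and \eqref{eq:count}, therefore give
\[
I_n\leq C\theta^n\Psi(n)\sum_{l=0}^n\theta^l\Lambda^{n-l}\leq C(\Lambda\theta)^n\Psi(n).
\]
The same count with $|\xi|$ in place of $\Phi_n$ gives $L_n\cdot H^{d-1}\leq C\Lambda^n$.
Since $C_0^2<\Lambda$, iterating \eqref{eq:recursions} proves both $\lambda_1(f)\leq\Lambda$ and the upper bound in \eqref{eq:formula}.

\smallskip\noindent\emph{The lower bound.}
The equation of $V_0$ does not involve $t'$.
So $\overline V_0\cap\{t'=\infty\}$ has dimension $d-2$, and the other coordinates are finite and nonzero on a dense open subset of it.
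The general surface $\Sigma$ meets this subset.
Hence $V_0\cap\Sigma$ has a place $v$ as in Lemma~\ref{lemma:newton}(ii).
As $\Phi_n\geq0$, we may keep only this place in \eqref{eq:histories}.

Since $\Lambda>R^2$, both $\mathbf Ek_1$ and $\mathbf ER^{k_1}$ are finite, and $\mathbf EU_i$ is bounded in $i$.
By Markov's inequality, there are $U\geq1$ and $\epsilon>0$, independent of $n$, such that
\[
\mathbf P\bigl(U_{i-1}\leq U\text{ and }k_1+\cdots+k_{i-1}\leq n/2\bigr)\geq\tfrac12,\qquad1\leq i\leq h\coloneqq\lceil\epsilon n\rceil.
\]
Take $k_0$ from Lemma~\ref{lemma:newton}(ii), and fix $k_0\leq k\leq n/2$.
Let $E_i$ be the event that the two displayed conditions hold and the $i$-th type is principal of length $k$.
With $\varpi\coloneqq D\sigma_k\Lambda^{-k}$, independence gives
\[
\varpi/2\leq\mathbf P(E_i)\leq\varpi,\qquad\mathbf P(E_i\cap E_j)\leq\varpi^2\quad(i\neq j).
\]
By the Cauchy--Schwarz inequality,
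\[
\mathbf P(E_1\cup\cdots\cup E_h)\geq\frac{(h\varpi/2)^2}{h\varpi+h^2\varpi^2}\geq\frac18\min\{1,h\varpi\}.
\]
At the first $i$ for which $E_i$ occurs, we have $k_1+\cdots+k_i\leq n$, and the later types are independent of the earlier ones.
The probability that a given integer $j\geq0$ is a partial sum of the lengths is positive, because length $1$ occurs.
By the renewal theorem \cite[Chapter~XIII]{Feller}, it tends to $1/\mathbf Ek_1$, so it is bounded below uniformly in $j$.
Thus, with probability at least $c\min\{1,n\sigma_k\Lambda^{-k}\}$, some $E_i$ occurs and some partial sum equals $n$.
By \eqref{eq:count} and Lemma~\ref{lemma:newton}(ii),
\[
I_n\geq c\,\Lambda^n\min\{1,n\sigma_k\Lambda^{-k}\}\cdot\theta^n\frac{\theta^k}{\sigma_k}=c\,(\Lambda\theta)^n\psi_k(n).
\]
Together with \eqref{eq:I-lower}, this proves \eqref{eq:formula}.
The left-hand side of \eqref{eq:formula} is bounded below by a positive constant, and the right-hand side is $O(n)$.
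Hence $\lambda_2(f)=\Lambda\theta$.
\qed

\section{Oscillation and remaining questions}\label{sec:oscillation}

\subsection{A recurrence sequence that is rarely negative}

\begin{lemma}\label{lemma:sparse}
There is an admissible sequence of order $40$, with $|b_k|\geq2^k$ for $k\geq1$, such that the set $\cL\coloneqq\{k:b_k<0\}$ has the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item It is infinite.
\item For some $\epsilon>0$, it is disjoint from $[(1-\epsilon)m,(1+\epsilon)m]$ for arbitrarily large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $u_{k+3}=-u_{k+1}-u_k$, with $(u_0,u_1,u_2)=(0,0,1)$.
The irreducible polynomial $x^3+x+1$ has one root in $(-1,0)$ and two roots $\zeta,\overline\zeta$ with $|\zeta|>1$.
The number $\vartheta\coloneqq\arg(\zeta)/\pi$ is irrational.
Otherwise, some positive power of $\zeta$ would equal its complex conjugate and so have degree less than three.
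Lying in a cubic field, it would be a rational unit, contradicting $|\zeta|>1$.

For some real numbers $\gamma\neq0$ and $\varphi$, we have
\[
u_k=\gamma|\zeta|^k\sin\bigl(\pi(k\vartheta-\varphi)\bigr)+o(1),\qquad
S_k\coloneqq u_k^2+u_{k+1}^2+u_{k+2}^2\asymp|\zeta|^{2k}.
\]
Write $\|\cdot\|$ for the distance to $\bZ$.
There are infinitely many $k\geq1$ with $\|k\vartheta-\varphi\|<3/k$, by \cite[Theorem~440]{HW}.
So for a large integer $C_1$, the set $\cL\coloneqq\{k\geq1:k^2u_k^2\leq C_1S_k\}$ is infinite.
Conversely, there is $C_2$ such that $\|k\vartheta-\varphi\|\leq C_2/k$ for all $k\in\cL$.

Choose arbitrarily large $q$ and coprime $p$ with $|\vartheta-p/q|<q^{-2}$.
Modulo $1$, the numbers $k\vartheta$ with $q\leq k<2q$ lie within $2/q$ of distinct multiples of $1/q$.
Hence $\cL$ has at most $2C_2+5$ elements in $[q,2q)$.
It therefore misses a subinterval whose length is a fixed positive fraction of $q$, which proves (ii).

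Let $F_j$ be the Fibonacci numbers, with $F_0=0$ and $F_1=1$, and put
\[
b_k\coloneqq F_{3k}\bigl(2k^2u_k^2-2C_1S_k-1\bigr).
\]
Then $b_0=0$.
For $k\geq1$, we have $|b_k|\geq F_{3k}\geq2^k>k$, and $b_k<0$ exactly when $k\in\cL$.The sequences $u_k$ and $F_{3k}$ satisfy monic integral recurrences, of orders $3$ and $2$, whose characteristic roots are units.
So $b_k$ satisfies such a recurrence of order $2(3\cdot6+1)=38$.
For $M$, take the direct sum of its companion matrix and a unipotent Jordan block of size two.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:oscillation}}

For a map as in Theorem~\ref{thm:formula}, put
\[
\alpha\coloneqq\frac{\log\theta}{\log\Lambda}\in(0,1).
\]

\noindent\emph{Part \textnormal{(1)} for $i=2$ and $d=44$.}
Use the sequence of Lemma~\ref{lemma:sparse}.
If $m\geq0$ and $n=\lceil\Lambda^m\rceil$, then
\begin{equation}\label{eq:three-bounds}
n^{-\alpha}\psi_k(n)\leq C\min\bigl\{\theta^{k-m},\ (\theta/\Lambda)^{k-m},\ \sigma_k^{\alpha-1}\bigr\}.
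\end{equation}
The third bound follows from $\min\{x,y\}\leq x^{1-\alpha}y^\alpha$.

First let $m\to\infty$ in $\cL$.
Then $\sigma_m=m$, so $\psi_m(n)=\theta^m/m=n^{\alpha-o(1)}$.
By \eqref{eq:formula}, $\overline\mu_2(f)\geq\alpha$.

Next let $m\to\infty$ as in Lemma~\ref{lemma:sparse}(ii).
Then $\sigma_k\geq2^k$ whenever $|k-m|\leq\epsilon m$.
Use the first bound in \eqref{eq:three-bounds} below this range, the second above it, and the third inside it.
This gives
\[
n^{-\alpha}\sum_k\psi_k(n)\leq C\bigl(\theta^{-\epsilon m}+(\theta/\Lambda)^{\epsilon m}+2^{-(1-\alpha)(1-\epsilon)m}\bigr)\leq Cn^{-\epsilon'}
\]
for a fixed $\epsilon'>0$.
Therefore $\underline\mu_2(f)\leq\alpha-\epsilon'<\overline\mu_2(f)$.

\smallskip\noindent\emph{Part \textnormal{(2)} for $i=2$ and $d=6$.}
The sequence $b_k=-k$ is admissible of order two, and
\[
\psi_k(n)=\min\bigl\{\theta^k/k,\ n(\theta/\Lambda)^k\bigr\}.
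\]
The first expression increases geometrically in $k$ and the second decreases geometrically.
Both sides of \eqref{eq:formula} are thus comparable to the value at their crossing, where $\Lambda^k\asymp n\log n$.
This value is comparable to $n^\alpha(\log n)^{\alpha-1}$.

\smallskip\noindent\emph{Other dimensions and codimensions.}
Let $f$ be either example, of dimension $d_0\leq44$.
For $i=2$, we allow any $d\geq d_0$.
For the other indices, $d\geq88$, and we may assume $i\leq d/2$, because inversion exchanges $\deg_i$ and $\deg_{d-i}$.
Put $j\coloneqq i-2$.

Choose a matrix in $\GL_{d-d_0}(\bZ)$ with exactly $j$ eigenvalues of modulus greater than $\Lambda$ and all others of modulus at most one.
For $j=0$, take the identity.
For $j\geq1$, we have $j+1\leq d-d_0$.
Take a large negative power of the companion matrix of the Pisot polynomial $x^{j+1}-x^j-\cdots-1$, and add an identity block.
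Let $g$ be the associated monomial map.
Then $\lambda_l(g)$ is the product of the $l$ largest eigenvalue moduli, and $\deg_j(g^n)\asymp\lambda_j(g)^n$; see \cite{FW12,Lin12}.

For the product polarization,
\[
\deg_i\bigl((f\times g)^n\bigr)\asymp\sum_l\deg_l(f^n)\deg_{i-l}(g^n).
\]
The term $l=2$ has strictly the largest exponential rate.
For $l<2$, this follows from $\lambda_l(f)\leq\Lambda<\lambda_2(f)$ and $\lambda_{i-l}(g)\leq\lambda_j(g)$.
For $l>2$, log-concavity gives $\lambda_l(f)\leq\Lambda^{l-2}\lambda_2(f)$, whereas $\lambda_{i-l}(g)<\Lambda^{2-l}\lambda_j(g)$.
Consequently,
\[
\frac{\deg_i((f\times g)^n)}{\lambda_i(f\times g)^n}\asymp\frac{\deg_2(f^n)}{\lambda_2(f)^n},
\]
and $f\times g$ is conjugate to the required birational self-map of $\bbP^d$.
\qed

\subsection{Remaining questions}

Our examples have positive entropy, and their irregularity occurs beyond the first degree.
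The induction in Theorem~\ref{thm:abstract} relies on the linearity of the first degree in the pulled-back divisor class.
The following cases are not decided by either argument.

\begin{question}\label{question:remaining}
\leavevmode
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item Does Theorem~\ref{thm:correspondences} hold for $2\leq i\leq d-2$, with exponent $2i(d-i)$?
\item For every dominant rational self-map $f$, are $\underline\mu_1(f)$ and $\overline\mu_1(f)$ equal to the same integer?
\end{enumerate}
\end{question}

\end{document}
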